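\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newcommand{\cm}{\mathcal{M}}

\title{On the Hardness of Primitivity of Sets of Matrices:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set of nonnegative matrices is primitive if some product of its members has only positive entries. Blondel, Jungers and Olshevsky proved that recognizing this property is NP-hard, already for three matrices. We prove their theorem in two paragraphs, by a direct reduction from satisfiability. Two of our matrices are block diagonal, each block being a shift matrix with some rows replaced by rows of ones, and the third has rank one. The same idea gives their superpolynomial lower bound on the length of the shortest positive product, without any estimate on primes. One further step extends both results to two matrices.
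\end{abstract}

\section{Introduction}

Let $\cm$ be a finite set of nonnegative $n\times n$ matrices. Following Protasov and Voynov \cite{PV}, we call $\cm$ \emph{primitive} if some product of its members, with repetitions allowed, is entrywise positive. The notion appears in the study of switched systems, in connection with Lyapunov exponents and consensus; see \cite{BJO}. We write $l(\cm)$ for the least length of a positive product, and $l(m,n)$ for the maximum of $l(\cm)$ over primitive sets of $m$ matrices of dimension $n$.

Primitivity can be tested in polynomial time when no matrix has a zero row or column \cite{PV}. This paper concerns the general case, where the main theorem of Blondel, Jungers and Olshevsky \cite[Theorem 6]{BJO} shows that the problem is NP-hard for three matrices with entries in $\{0,1\}$. Our purpose is to give a simpler proof.

\subsection{Our results}

\begin{enumerate}
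\item In Section \ref{general} we prove NP-hardness for three $0/1$ matrices (Theorem \ref{hardness}). The proof needs no lemma, and its only outside ingredient is the NP-hardness of satisfiability.

\item In the same section we reprove the bounds on $l(m,n)$ from \cite[Theorem 10]{BJO}, using three matrices for the lower bound instead of four.

\item In Section \ref{two} we pass from three matrices to two, and also recover the PSPACE-completeness theorem of \cite{GGJ}. Nothing in Section \ref{general} depends on this.
\end{enumerate}

The complexity statements are all known; the contribution lies in the proofs.

\subsection{Related work}

Our reduction has one chain of nodes per clause, along which a truth assignment is read bit by bit. This device is old: it is used by Eppstein \cite{Epp}, by Tsitsiklis and Blondel \cite{TB}, and in \cite{BJO}. In \cite{BJO}, the third matrix has two tasks. It spreads out from the satisfied clauses, and it restarts the process. It therefore does not erase the past, and one must prevent different clauses from being satisfied in different rounds. This takes a second chain and a failure node for each clause, together with an analysis of a shortest positive product that determines the distance between the last two occurrences of the third matrix.

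Later work goes through the careful synchronization of partial automata, which Martyugin \cite{Mar} proved to be PSPACE-complete for two letters. Gerencs\'er, Gusev and Jungers \cite{GGJ} related the two problems. They showed that primitivity is PSPACE-complete even for two matrices, and that $\max_m l(m,n)=3^{n/3+o(n)}$. The argument closest to ours is due to Ryzhikov \cite[Theorem 9 and Corollary 1]{Ryz}. He reduces satisfiability to careful synchronization with three letters and then adds one more matrix to make the product positive. This gives NP-hardness for four matrices, with the additional feature that they are triangular.

A letter that returns the system to its starting nodes is standard in that literature. What we change is the way a product becomes positive. Here the two matrices that read the assignment fill the block of a clause as soon as it is satisfied, and keep it full. No final matrix and no timing argument are then needed. The third matrix only restarts, so it can have rank one, and whatever precedes its last occurrence can be discarded.

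\section{The general case}\label{general}

For a nonnegative matrix $M$ indexed by a set $V$ of nodes, and for $T\subseteq V$, put
\[
TM=\{v\in V : M_{uv}>0 \text{ for some } u\in T\},
\]
and write $uM$ for $\{u\}M$. Then $T(MN)=(TM)N$, and $M$ is positive exactly when $uM=V$ for all $u$. We specify a $0/1$ matrix by listing the sets $uM$.

\begin{deff}\label{construction}
Let $f$ be a CNF formula with $K\ge1$ clauses in the variables $x_1,\dots,x_p$, where $p\ge1$. Clause $i$ receives a \emph{block} of nodes $V_i=\{v^i_0,v^i_1,\dots,v^i_p\}$. Let $V$ be the disjoint union of the blocks, and let $S=\{v^1_1,\dots,v^K_1\}$. Define $R$ by $vR=S$ for all $v\in V$, and define $A_0,A_1$ by
\[
v^i_jA_b=
\begin{cases}
V_i & \text{if $j=0$, or if setting $x_j=b$ satisfies clause $i$,}\\
\{v^i_{j+1}\} & \text{otherwise,}
\end{cases}
\]
where $\{v^i_{p+1}\}$ stands for the empty set.
\end{deff}

For instance, when $p=3$, the clause $x_1\lor\overline{x}_2\lor x_3$ contributes the diagonal blocks
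\[
\begin{pmatrix}1&1&1&1\\0&0&1&0\\1&1&1&1\\0&0&0&0\end{pmatrix}\text{ to }A_0
\qquad\text{and}\qquad
\begin{pmatrix}1&1&1&1\\1&1&1&1\\0&0&0&1\\1&1&1&1\end{pmatrix}\text{ to }A_1 .
\]
The three matrices have dimension $K(p+1)$ and can be written down in polynomial time.

\begin{thm}\label{hardness}
The set $\{A_0,A_1,R\}$ is primitive if and only if $f$ is satisfiable. Hence recognizing primitivity is NP-hard for three $0/1$ matrices.
\end{thm}

\begin{proof}
Apply $A_{b_1},\dots,A_{b_t}$ in turn to the node $v^i_1$. It advances through $v^i_2,v^i_3,\dots$ until the first $j\le p$ for which $x_j=b_j$ satisfies clause $i$. At that step its image becomes $V_i$, and the image then remains $V_i$ because it contains $v^i_0$. If there is no such $j$, the image never has more than one node, so it is not $V_i$. Therefore
\begin{equation}\label{key}
SA_{b_1}\cdots A_{b_t}=V
\iff
\text{setting $x_j=b_j$ for $j\le\min(t,p)$ satisfies every clause.}
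\end{equation}

If $(b_1,\dots,b_p)$ satisfies $f$, then $RA_{b_1}\cdots A_{b_p}$ is positive by \eqref{key}. Conversely, let $P$ be a positive product, so that $SP=V$. Since $R$ sends every nonempty set back to $S$, this equality survives when we delete from $P$ its last factor $R$, if there is one, and everything before it. What is left has the form $A_{b_1}\cdots A_{b_t}$ with $t\ge0$, so $f$ is satisfiable by \eqref{key}.
\end{proof}

Adjoining positive multiples of a member changes neither the primitivity of a set $\cm$ nor $l(\cm)$. Thus the theorem, like every lower bound below, extends to any larger number of matrices.

We next consider the length of the shortest positive product. As in \cite{BJO}, the upper bound counts zero patterns and the lower bound uses cycles of different lengths. In place of the prime number theorem we use a classical integral estimate for least common multiples; see Nair \cite{Nair}.

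\begin{thm}\label{length}
For all $m$ and $n$ we have $l(m,n)\le 2^{n^2}$; in particular, primitivity is decidable. If $m\ge3$ and $n=(r+1)(3r+2)/2$ for an integer $r\ge3$, then
\[
l(m,n)>4^r\ge e^{\sqrt{n/2}} .
\]
\end{thm}

\begin{proof}
If two prefixes of a positive product have the same zero pattern, the longer can be replaced by the shorter. There are $2^{n^2}$ patterns, which gives the upper bound.

For the lower bound, take as blocks disjoint copies of $\mathbb Z/q\mathbb Z$ for $q=r+1,\dots,2r+1$. Their union $V$ has $n$ nodes. Let $S$ consist of the zeros of the blocks, and let $vR=S$ for all $v$. The matrix $A_0$ adds $1$ in every block. The matrix $A_1$ sends the node $-1$ of each block to that whole block, and every other node to the empty set. Put $L=\operatorname{lcm}(r+1,\dots,2r+1)$.

The set $SA_0^t$ has one node per block, and $SA_0^tA_1$ is the union of the blocks whose size divides $t+1$. So $RA_0^{L-1}A_1$ is positive. Conversely, a positive product contains $R$, since $A_0$ and $A_1$ are block diagonal. The factors after its last $R$ take $S$ to $V$ and cannot refill an empty block, so they begin with $A_0^tA_1$ where $L$ divides $t+1$. Hence $l(\{A_0,A_1,R\})=L+1$. Finally,
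\[
0<\int_0^1x^r(1-x)^r\,dx=\sum_{k=0}^r\binom rk\frac{(-1)^k}{r+k+1}\le4^{-r},
\]
and the sum is an integer multiple of $1/L$. Thus $L\ge4^r\ge e^{r+1}\ge e^{\sqrt{n/2}}$ for $r\ge 3$.
\end{proof}

\section{Sets of two matrices}\label{two}

The case of two matrices was left open in \cite{BJO} and settled in \cite{GGJ}. We now show that the present method reaches it as well. Both constructions of Section \ref{general} are of the following kind.

\begin{deff}
Let $V$ be partitioned into blocks $V_1,\dots,V_K$, each with at least two nodes, and let $S=\{s_1,\dots,s_K\}$ with $s_i\in V_i$. Three $0/1$ matrices $A_0,A_1,R$ form a \emph{block triple} if
\begin{itemize}
\item $vR=S$ for all $v\in V$;
\item for $v\in V_i$ and $b\in\{0,1\}$, the set $vA_b$ is $V_i$, a single node of $V_i$, or empty;
\item for each $i$ and $b$, some $v\in V_i$ has $vA_b=V_i$.
\end{itemize}
\end{deff}

As in the proof of Theorem \ref{hardness}, a block triple is primitive if and only if $SA_{b_1}\cdots A_{b_t}=V$ for some bits $b_1,\dots,b_t$. We encode $A_0$, $A_1$ and $R$ by the words $Y$, $XY$ and $XXY$. Encoding letters by words, at the price of copying the nodes, is a familiar technique for automata; see for example \cite{Mar,Vor}.

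\begin{thm}\label{pair}
Given a block triple $\cm$ of dimension $n$ with $K$ blocks, one can construct in polynomial time two $0/1$ matrices $X,Y$ of dimension $2n+2K$ such that $\{X,Y\}$ is primitive if and only if $\cm$ is. In that case $l(\{X,Y\})\ge l(\cm)-1$.
\end{thm}

\begin{proof}
Take new nodes $E=\{e_1,\dots,e_K\}$, and a copy $\bar v$ of every $v\in V\cup E$. Let $W_i$ consist of the nodes of $V_i\cup\{e_i\}$ and their copies, and let $W=\bigcup_iW_i$. For $T\subseteq V$, let $T^+$ be obtained from $T$ by enlarging each block $V_i\subseteq T$ to $W_i$. Define
\begin{align*}
vX&=E\cup\{\bar v\}, & \bar vX&=E && (v\in V\cup E),\\
vY&=(vA_0)^+, & \bar vY&=(vA_1)^+ && (v\in V),\\
e_iY&=\emptyset, & \bar e_iY&=\{s_i\} && (1\le i\le K).
\end{align*}
Every $w\in W$ has $wXX=E\cup\{\bar e_1,\dots,\bar e_K\}$, so $XXY$ sends every nonempty set to $S$.

Put $Y_0=Y$ and $Y_1=XY$. Since $EY=\emptyset$, we have $vY_b=(vA_b)^+$ for $v\in V$, and $W_iY_b\subseteq W_i$. The last condition on a block triple then gives $V_iA_b=V_i$ and $W_iY_b=W_i$. The image of $s_i$ under a product of $A_0$ and $A_1$ is always $V_i$, a single node, or empty. Induction on $t$, in each block separately, therefore yields
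\begin{equation}\label{simulate}
SY_{b_1}\cdots Y_{b_t}=(SA_{b_1}\cdots A_{b_t})^+ .
\end{equation}
Thus, if $SA_{b_1}\cdots A_{b_t}=V$, then $XXY\,Y_{b_1}\cdots Y_{b_t}$ is positive.

Conversely, let $P$ be a positive product of $X$ and $Y$ of length $k$. Then $XXPY$ is positive too, since $X$ has no zero row and $Y$ has no zero column. The last occurrence of $XX$ in this word is followed by $Y$, and so is every later $X$. The word therefore ends with $XXY\,Y_{b_1}\cdots Y_{b_t}$ for some $t\le k$, and so $SY_{b_1}\cdots Y_{b_t}=W$. By \eqref{simulate}, $RA_{b_1}\cdots A_{b_t}$ is a positive product of length at most $k+1$.
\end{proof}

\begin{cor}
Recognizing primitivity is NP-hard for two $0/1$ matrices. Moreover, for $n=(r+1)(3r+4)$ and all large $r$, we have $l(2,n)\ge4^r\ge e^{\sqrt{n/2}}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{pair} to the triples of Theorems \ref{hardness} and \ref{length}. The last inequality holds for large $r$ because $\sqrt{n/2}\,/\,r\to\sqrt{3/2}<\ln4$.
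\end{proof}

We finish by replacing clauses with automata. For this step alone we use Kozen's theorem \cite{Koz}, in its standard binary form: given deterministic finite automata over $\{0,1\}$, it is PSPACE-complete to decide whether some word is accepted by all of them.

\begin{cor}[\cite{GGJ}]
Recognizing primitivity is PSPACE-complete, even for two $0/1$ matrices.
\end{cor}

\begin{proof}
One can guess a positive product factor by factor while storing only its zero pattern. The problem is thus in nondeterministic polynomial space, which equals PSPACE \cite{Sav}.

For hardness, let the $i$th automaton have initial state $s_i$ and transition function $\delta_i$. Its block $V_i$ consists of its states $q$, a copy $q'$ of each state, and one more node $z_i$. Put
\[
z_iA_b=V_i,\qquad q'A_b=\{\delta_i(q,b)\},\qquad qA_0=\{q'\},\qquad
qA_1=\begin{cases}V_i&\text{if $q$ is accepting,}\\ \emptyset&\text{otherwise.}\end{cases}
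\]
With $vR=\{s_1,\dots,s_K\}$ for all $v$, this is a block triple. We have $s_iA_{b_1}\cdots A_{b_t}=V_i$ exactly when $b_1\dots b_t$ has a prefix $0a_1\,0a_2\dots0a_k\,1$, with $k\ge0$, such that the $i$th automaton accepts $a_1\dots a_k$. Such a prefix ends at the first $1$ in an odd position, so it is the same for every $i$. The triple is therefore primitive if and only if the automata accept a common word, and Theorem \ref{pair} applies.
\end{proof}

\end{document}
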